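\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\arccot}{arccot}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}
\sloppy
\title[Spirals and Gaussian Gabor systems]{Logarithmic spirals and the upper density of Gaussian Gabor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper density of a complete and minimal Gaussian Gabor system can be smaller than $1/\pi$: it takes every value between an explicit constant $d_0\approx0.2845$ and $e$. The constant $d_0$ is optimal for systems that are regular along logarithmic spirals, and for such systems we find all possible pairs of upper and lower densities. Without any regularity assumption, we show that the upper density is bounded away from $1/(2\pi)$, the exact threshold for completeness alone.
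\end{abstract}
\maketitle

\section{Introduction}

For $\lambda=x+iy\in\C$, let
$$
\varphi_\lambda(t)=2^{1/4}e^{2\pi iyt}e^{-\pi(t-x)^2}
$$
be the corresponding time-frequency shift of the Gaussian. A set $\Lambda\subset\C$ generates the Gabor system $\G_\Lambda=\{\varphi_\lambda:\lambda\in\Lambda\}$ in $L^2(\mathbb R)$. We write $n_\Lambda(r)=\card(\Lambda\cap B(0,r))$, where $B(z,r)$ is an open disk, and
$$
\D_+(\Lambda)=\limsup_{r\to\infty}\frac{n_\Lambda(r)}{\pi r^2},\qquad
\D_-(\Lambda)=\liminf_{r\to\infty}\frac{n_\Lambda(r)}{\pi r^2}.
$$

For frames the critical density is $1$ \cite{L,S,SW}. Complete and minimal systems can be sparser. Ascensi, Lyubarskii and Seip \cite{ALS} showed that for regularly distributed $\Lambda$ their density lies in $[2/\pi,1]$, and that $2/\pi$ is attained. Belov, Borichev and Kuznetsov \cite{BBK} dropped the regularity assumption. They constructed a complete and minimal system with $\D_+=1/\pi$, proved that $\D_+\ge1/(3\pi)$ for every complete system, and asked for the value of
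$$
d_*=\inf\{\D_+(\Lambda):\G_\Lambda\text{ is complete and minimal}\}.
$$

A better lower bound follows from a theorem of Khabibullin \cite{Kh}: on $\Lambda$ there vanish nonzero entire functions whose type, for order $2$, is at most any given number greater than $\pi^2\D_+(\Lambda)$. Thus $1/(2\pi)\le d_*\le1/\pi$. Both endpoints are natural candidates. The left one is exact for completeness alone. The right one is, by a result of Kononova \cite{Ko}, the least density of a regularly distributed set that is a zero set for type $\pi/2$ and a uniqueness set for all smaller types.

In this note we show that neither candidate is correct:
$$
\frac1{2\pi}<d_*\le d_0<\frac{0.894}{\pi},
$$
with an explicit constant $d_0$. The gain over $1/\pi$ comes from placing $\Lambda$ near logarithmic spirals of nonzero slope. We prove that $d_0$ is the exact answer in a class of sets that contains the regular sets of \cite{ALS} and the example of \cite{BBK} just mentioned (Theorem~\ref{A}). The inequality $d_*>1/(2\pi)$ needs no regularity (Theorem~\ref{B}), but our proof gives no numerical value for the gap. We do not determine $d_*$; we expect that $d_*=d_0$.

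As in \cite{BBK}, the examples are obtained by approximating a subharmonic function with a slowly changing profile. Regular growth along spirals was studied by Balashov \cite{Ba}; see also \cite{ADP}. The lower bounds combine Azarin's limit sets \cite{Az} with duality by Jensen measures, which is Khabibullin's approach to uniqueness problems.

\subsection{The Fock space}
Let $m_2$ be planar Lebesgue measure, and let $\F$ be the space of entire functions with
$$
\|f\|^2=\int_\C|f(z)|^2e^{-\pi|z|^2}\,dm_2(z)<\infty .
$$
They satisfy $|f(z)|\le\|f\|e^{\pi|z|^2/2}$. The Bargmann transform identifies $L^2(\mathbb R)$ with $\F$, and $\varphi_\lambda$ with a multiple of the reproducing kernel at $\bar\lambda$ \cite{Gr}. Hence $\G_\Lambda$ is complete if and only if $\Lambda$ is a uniqueness set for $\F$. It is complete and minimal if and only if $\Lambda$ is the zero set of an entire function $F$ with simple zeros such that
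\begin{equation}\label{gen}
\frac{F}{z-\lambda}\in\F\quad(\lambda\in\Lambda),\qquad FG\notin\F\quad(G\not\equiv0\text{ entire}).
\end{equation}
This \emph{generating function} is unique up to a constant factor, and
\begin{equation}\label{growth}
\log|F(z)|\le\tfrac\pi2|z|^2+\log(1+|z|)+C.
\end{equation}
Moving one point of $\Lambda$ affects none of the properties considered here, so we may assume that $0\notin\Lambda$ and $F(0)=1$.

Every sequence $r_j\to\infty$ has a subsequence along which $r_j^{-2}\log|F(r_jz)|$ converges in $L^1_{\rm loc}$ to a subharmonic \emph{limit function} $U\le\frac\pi2|z|^2$. The rescaled counting measures of $\Lambda$ then converge to the Riesz measure of $U$; see \cite{Az}. We call $\Lambda$ \emph{spirally regular} if for every limit function $U$ there is a real $\kappa$, which may depend on $U$, such that
\begin{equation}\label{spiral}
U(e^{(1+i\kappa)t}z)=e^{2t}U(z),\qquad t\in\mathbb R,\ z\in\C.
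\end{equation}
For the regular sets of \cite{ALS}, and for the set of upper density $1/\pi$ in \cite{BBK}, this holds with $\kappa=0$.

\section{Main results}

For $\kappa,L\ge0$ put $q=e^{-(\kappa+i)L}$ and
$$
A(\kappa)=\sqrt{1+\kappa^2}\,e^{\kappa\arccot\kappa},\qquad
J_\kappa(L)=A(\kappa)\,|1-q|\,e^{-\kappa\arg(1-q)},
$$
where $|\arg(1-q)|\le\pi/2$. Define
\begin{equation}\label{d0}
d_0=\frac1{4\pi}\min_{0\le\kappa\le1/\sqrt3}\Bigl[J_\kappa(\pi)+J_\kappa\Bigl(\frac{3-\kappa^2}{1+\kappa^2}\,\pi\Bigr)\Bigr].
\end{equation}
At $\kappa=0$ the bracket equals $4$. At $\kappa=1/6$ we have $A=1.28142\ldots$, and the two terms are $2.0405\ldots$ and $1.5344\ldots$\,. Therefore
\begin{equation}\label{num}
4\pi d_0<3.576,\qquad\text{that is,}\qquad d_0<0.894/\pi .
\end{equation}
Numerically, $d_0\approx0.2845$; only \eqref{num} is used below.

\begin{theorem}\label{A}
\begin{itemize}
\item[(a)] Let $d_0\le D\le1$ and $0\le\beta\le D$. There is a spirally regular set $\Lambda$ such that $\G_\Lambda$ is complete and minimal, $\D_+(\Lambda)=D$ and $\D_-(\Lambda)=\beta$.
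\item[(b)] Conversely, if $\G_\Lambda$ is complete and minimal and $\Lambda$ is spirally regular, then $d_0\le\D_+(\Lambda)\le1$. If \eqref{spiral} always holds with $\kappa=0$, then $\D_+(\Lambda)\ge1/\pi$.
\end{itemize}
\end{theorem}

The values in $(1,e]$ were obtained in \cite{BBK}, so every number in $[d_0,e]$ is the upper density of a complete and minimal system. The case $\beta=D=d_0$ shows that the bound $2/\pi$ of \cite{ALS} fails even when $n_\Lambda(r)/r^2$ has a limit.

\begin{theorem}\label{B}
\begin{itemize}
\item[(a)] If $\G_\Lambda$ is complete, then $\D_+(\Lambda)\ge1/(2\pi)$. Equality holds for some $\Lambda\subset(0,\infty)$.
\item[(b)] There is an absolute constant $c>0$ such that $\D_+(\Lambda)\ge1/(2\pi)+c$ whenever $\G_\Lambda$ is complete and minimal.
\end{itemize}
\end{theorem}

The inequality in (a) is a consequence of \cite{Kh}. We prove it with remainder terms, which we need for (b). Both theorems will be proved in the language of the Fock space.

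\section{Proofs}

We use Yulmukhametov's approximation theorem \cite{Yu} in the following form.

\begin{theorem}\label{yul}
Let $v\not\equiv-\infty$ be subharmonic in $\C$ and of finite order. There is an entire function $F$ such that
$\bigl|\log|F(z)|-v(z)\bigr|\le C\log(2+|z|)$
outside a union $E$ of disks $B(z_j,t_j)$ with $\sum_{|z_j|>R}t_j=o(R^{-2})$.
\end{theorem}

The zeros $a_n$ of $F$ can be made simple. Indeed, put $\rho_n=(2+|a_n|)^{-N}$ with $N$ large, move $a_n$ by at most $2^{-n}\rho_n$, and add $B(a_n,\rho_n)$ to $E$. Note also that every sufficiently large $z$ is the center of a circle of radius less than $1/|z|$ that misses $E$. We call these \emph{good circles}.

Next we describe the functions satisfying \eqref{spiral}. Fix $\kappa\ge0$, write $z=e^{t+i\theta}$, and put
$$
b=1+\kappa^2,\qquad T=4\pi/b,\qquad s=2(\theta-\kappa t)/b .
$$
These functions are $U=\frac\pi2|z|^2h(s)$ with $T$-periodic $h$, and
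$$
\Delta U=\frac{2\pi}{b}\,Ph,\qquad Ph=h''-2\kappa h'+bh .
$$
If $Ph\ge0$, then $h$ is continuous and its one-sided derivatives satisfy $h'_-\le h'_+$. In particular, $h'=0$ at every maximum point. The Riesz mass of $U$ in $B(0,r)$ is $\pi r^2\langle h\rangle$, where
$$
\langle h\rangle=\frac1T\int_0^Th\,ds=\frac1{4\pi}\int_{[0,T)}Ph .
$$
The formal adjoint of $P$ is $P^*y=y''+2\kappa y'+by$.

The function $H(s)=e^{\kappa s}(\cos s-\kappa\sin s)$ solves $PH=0$, with $H(0)=1$ and $H'(s)=-be^{\kappa s}\sin s$. Let $\kappa>0$. Then $H<1$ on $(-\infty,\pi]\setminus\{0\}$. Since $H=\Re\bigl((1+i\kappa)e^{(\kappa+i)s}\bigr)$, for $L>0$ we have
\begin{equation}\label{cross}
H(s-L)-H(s)=J_\kappa(L)\,e^{\kappa(s-s_L)}\sin(s-s_L),
\end{equation}
where $s_L=\arccot\kappa-\arg(1-q)\in(-\pi/2,\pi)$. The left side is negative at $s=0$, and positive at $s=L$ if $L\le\pi$. Hence $0<s_L<\min(L,\pi)$. Put
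$$
h_L(s)=H(s)\ \text{ on }[0,s_L],\qquad h_L(s)=H(s-L)\ \text{ on }[s_L,L].
$$
Then $h_L\le1$ and $Ph_L=J_\kappa(L)\delta_{s_L}$. Near $s_L$, the function $h_L$ is the maximum of its two branches.

\begin{lemma}\label{J}
Let $\kappa\ge0$ and $J=J_\kappa$.
\begin{itemize}
\item[(i)] If $Ph\ge0$ on $[0,L]$, and $h=1$, $h'=0$ at both endpoints, then $\int_0^LPh\ge J(L)$.
\item[(ii)] The function $J$ is subadditive. It is increasing and concave on $[0,\pi]$, decreasing on $[\pi,2\pi]$, and increasing on $[2\pi,3\pi]$.
\item[(iii)] The functions $A(\kappa)$, $J_\kappa(2\pi)=A(\kappa)(1-e^{-2\pi\kappa})$ and, for $\kappa\le1$, $J_\kappa(\pi)=A(\kappa)(1+e^{-\pi\kappa})$ increase with $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\kappa=0$, then $J(L)=2|\sin(L/2)|$, so (ii) is clear, and (i) follows from $\int_0^Le^{-is}Ph=\int_0^Le^{-is}ds$. Let $\kappa>0$.

(i) The function $\psi(s)=H(s_L-s)$ satisfies $P^*\psi=0$, $\psi\le1$ on $[0,L]$, and $\psi(s_L)=1$. Integrating by parts, we get
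$$
\int_0^LPh\ge\int_0^L\psi\,Ph=\int_0^L\psi\,Ph_L=J(L).
$$

(ii) For subadditivity, apply (i) to $h_{L_1}$ followed by a translate of $h_{L_2}$. Put $N=\cosh\kappa L-\cos L>0$. Differentiating $\log J=\log A+\Re\bigl((1+i\kappa)\log(1-q)\bigr)$ gives
$$
\frac{J'}{J}=\frac{b\sin L}{2N},\qquad \frac{J''}{J}=\frac{b\,\Phi}{2N^2},
$$
where $\Phi=\frac b2\sin^2L+\cos L\cosh\kappa L-\kappa\sin L\sinh\kappa L-1$. It remains to note that $\Phi(0)=0$ and $\Phi'=-bN\sin L$.

(iii) We have $A'/A=\arccot\kappa$. The logarithmic derivative of $J_\kappa(\pi)$ is $\frac\pi2\tanh\frac{\pi\kappa}2-\arctan\kappa$. By concavity, its first term is at least $\kappa$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, part (a)]
We construct a subharmonic function that touches $\frac\pi2|z|^2$ along two disjoint curves. Each of the two regions between these curves will, infinitely often, be too narrow to carry growth of order $2$.

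\emph{Step 1. A path of profiles.} For $p=(\kappa,L)$ with $0<\kappa<1$ and $0<L<T$, let $h_p$ be the $T$-periodic function equal to $h_L$ on $[0,L]$ and to $h_{T-L}(\cdot-L)$ on $[L,T]$. Its mean is
$$
m(p)=\bigl(J_\kappa(L)+J_\kappa(T-L)\bigr)/(4\pi).
$$
Let $\kappa_0$ give the minimum in \eqref{d0}, and put $T_0=4\pi/(1+\kappa_0^2)$. By \eqref{num}, $\kappa_0>0$. Also $3\pi\le T_0<4\pi$ and $m(\kappa_0,\pi)=d_0$.

We claim that $(\kappa_0,\pi)$ can be joined to $(\kappa_0,T_0-\pi)$ by a path on which $m\le d_0$, and on which $\min m$ is as small as we please. First increase $L$ from $\pi$ to $T_0-2\pi$. By Lemma~\ref{J}(ii), both terms of $m$ decrease. Next decrease $\kappa$, keeping $L=T-2\pi$. By Lemma~\ref{J}(ii) and (iii),
$$
4\pi m\le J_\kappa(\pi)+J_\kappa(2\pi)\le J_{\kappa_0}(\pi)+J_{\kappa_0}(2\pi)\le4\pi d_0 .
$$
When $\kappa$ is small, increase $L$ from $T-2\pi$ to $2\pi$. Here $4\pi m\le2J_\kappa(T-2\pi)$, which tends to $0$ with $\kappa$. The symmetry $L\mapsto T-L$ completes the path.

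Choose $L_j<\pi$ increasing to $\pi$ so that $m<d_0+2^{-j}$ on $\{\kappa_0\}\times[L_j,\pi]$. Put $p_j=(\kappa_0,L_j)$ and $p_j'=(\kappa_0,T_0-L_j)$. By the claim, there is a piecewise smooth path $\Gamma_j$ from $p_j$ through $p_j'$ to $p_{j+1}$ on which $m<d_0+2^{-j}$ and $\min m<2^{-j}$. Along the concatenation of these paths choose a continuous, piecewise smooth function $M$ such that, on $\Gamma_j$,
$$
m<M\le1,\qquad D\le\max M\le D+2^{-j},\qquad\beta\le\min M\le\beta+2^{-j}.
$$
Define $\nu\in(0,1]$ by $M=(1-\nu)m+\nu$.

\emph{Step 2. The subharmonic function.} Traverse $\Gamma_1,\Gamma_2,\dots$ so that $p=p(t)$ and $\nu=\nu(t)$ are smooth and constant for $t\le0$. Move so slowly that
$$
\eta:=|p'|+|p''|+|\nu'|+|\nu''|\le c_0\nu,\qquad \eta\to0,\quad M'\to0\quad(t\to\infty),
$$
where $c_0$ is a small absolute constant. At each $p_j$ and $p_j'$ we make a stop, whose length is chosen in Step 3. Put $\Theta(t)=\int_0^t\kappa$. For $\Theta(t)\le\theta\le\Theta(t)+2\pi$ define
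$$
s=\frac{2(\theta-\Theta(t))}{b(t)},\qquad u(z)=\frac\pi2|z|^2\bigl((1-\nu)h_p(s)+\nu\bigr).
$$
Locally, $u$ is one of the smooth functions
$$
u_a=\tfrac\pi2|z|^2\bigl((1-\nu)H(s-a)+\nu\bigr),\qquad a\in\{0,L,T\},
$$
or the maximum of two of them. Across the curve $\theta=\Theta(t)$, the function $u_T$ continues smoothly as $u_0$. With frozen parameters, $\Delta u_a=2\pi\nu$. Since $\kappa$, $s$ and $a$ are bounded, in general $\Delta u_a=2\pi\nu+O(\eta)$ with an absolute constant. So $u$ is subharmonic in $\C\setminus\{0\}$ if $c_0$ is small, and hence in $\C$. Moreover,
\begin{gather}
-C|z|^2\le u\le\tfrac\pi2|z|^2,\qquad|\nabla u|\le C|z|,\label{u1}\\
\frac1{2\pi}\int_0^{2\pi}u\,d\theta=\frac\pi2e^{2t}M(t),\qquad(\partial_t+\kappa\partial_\theta)\frac{u}{|z|^2}=O(\eta).\label{u2}
\end{gather}
On the two curves $s=0$ and $s=L$ we have $u=\frac\pi2|z|^2$.

\emph{Step 3. The stops.} These curves divide $\{|z|>1\}$ into two simply connected domains, $\Omega=\{0<s<L\}$ and $\Omega'=\{L<s<T\}$. Let $\omega(z,R)$ be the harmonic measure of $\{|z|=R\}$ in $\Omega\cap B(0,R)$.

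Suppose that the stop at $p_j$ begins at $|z|=\rho_j$. The map $w=2\log z/(1+i\kappa_0)$ takes the part of $\Omega$ corresponding to this stop onto a piece of a horizontal strip of width $L_j$, and there $\Re w=2\log|z|+O_j(1)$. The standard estimate of harmonic measure by extremal length \cite[Chapter IV]{GM} gives
$$
\omega(z,R)\le C_jR^{-2\pi/L_j},\qquad|z|\le\rho_j,
$$
for all $R$ reached during the stop, with $C_j$ independent of its length. Since $L_j<\pi$, we can end the stop at a radius $R_j$ such that
\begin{equation}\label{hm}
\omega(z,R_j)\le R_j^{-2}/j,\qquad z\in\Omega,\ |z|\le\rho_j .
\end{equation}
The stops at $p_j'$ are chosen in the same way for $\Omega'$.

\emph{Step 4. The entire function.} Apply Theorem~\ref{yul} to $u$, and let $F$ be the resulting function, with simple zeros. Let $n(r)$ count these zeros. Jensen's formula on the circles $|z|=r$ that miss $E$, together with \eqref{u2} and monotonicity, gives
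$$
\int_1^r\frac{n(x)}x\,dx=\frac\pi2r^2\bigl(M(\log r)+o(1)\bigr).
$$
As $M'\to0$ and $n$ is monotone, $n(r)=\pi r^2(M(\log r)+o(1))$. So the zeros have upper density $D$ and lower density $\beta$. The functions $\log|F|$ and $u$ have the same limit functions, and these satisfy \eqref{spiral} by \eqref{u2}.

Suppose that $G$ is entire and $|FG|\le C(1+|z|)^Ne^{\pi|z|^2/2}$ for some $N$. By \eqref{u1} and the maximum principle on good circles,
$$
\log|G(z)|\le\tfrac\pi2|z|^2-u(z)+C_1\log|z|+C_1,\qquad|z|\ge1 .
$$
Increasing $C_1$ if necessary, we find that $g=\log|G|-C_1\log|z|-C_1$ is nonpositive on $\partial\Omega\cup\partial\Omega'$, and $g\le C|z|^2$ for $|z|\ge1$. By \eqref{hm}, $g(z)\le CR_j^2\,\omega(z,R_j)\to0$ in $\Omega$, and the same argument applies in $\Omega'$. Hence $G$ is a polynomial.

We finish as in \cite[Lemma 3.1]{BBK}. The integral $\int_{|z|>1}|z^kF|^2e^{-\pi|z|^2}dm_2$ is finite for large negative $k$. It is not finite for all $k$, because $|F|\ge|z|^{-C}e^{\pi|z|^2/2}$ on the good circles centered on the curve $s=0$. Let $k$ be the largest integer for which it is finite. Adding or removing finitely many simple zeros, we obtain an entire function $F_1$ with $|F_1|\asymp|z^{k+1}F|$ at infinity. Then $F_1/(z-\lambda)\in\F$ for each zero $\lambda$ of $F_1$. If $F_1G\in\F$, then $G$ is a polynomial, and so $G\equiv0$ by the choice of $k$. Thus $F_1$ satisfies \eqref{gen}, and its zero set is the required $\Lambda$.
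\end{proof}

The lower bounds rest on two lemmas. A \emph{Jensen measure} is a compactly supported probability measure $\tau$ such that $v(0)\le\int v\,d\tau$ for all subharmonic $v$ in $\C$. Its \emph{potential}
$$
V(\zeta)=\int\log|1-z/\zeta|\,d\tau(z)
$$
is nonnegative, vanishes near infinity, and is subharmonic in $\C\setminus\{0\}$, where $\Delta V=2\pi\tau$. If $F$ is entire, $F(0)=1$, and its zeros are simple and form the set $\Lambda$, then the Riesz decomposition gives
\begin{equation}\label{PJ}
\int\log|F|\,d\tau=\sum_{\lambda\in\Lambda}V(\lambda),\qquad
Q:=\int V\,dm_2=\frac\pi2\int|z|^2d\tau .
\end{equation}
By concavity of the logarithm,
\begin{equation}\label{small}
V(\zeta)\le\int\log(1+|z/\zeta|)\,d\tau(z)\le\log\bigl(1+\sqrt Q/|\zeta|\bigr).
\end{equation}
So a fixed bounded set contributes only $O(\log Q)$ to $\sum V(\lambda)$ and to $\int V\,dm_2$ as $Q\to\infty$.

\begin{lemma}\label{dual}
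Let $\Lambda\not\ni0$ be a uniqueness set for $\F$ with $\D_+(\Lambda)<\infty$. There are Jensen measures $\tau_j$ whose potentials $V_j$ satisfy $Q_j=\int V_j\,dm_2\to\infty$ and $\sum_\Lambda V_j(\lambda)\ge(1-1/j)Q_j$.
\end{lemma}

\begin{proof}
Let $F$ be the canonical product of genus $2$ with zero set $\Lambda$, and let $\chi$ be normalized area measure on $B(0,1)$. The function
$$
W=(1-1/j)\tfrac\pi2|z|^2-(\log|F|)*\chi
$$
is continuous and polynomially bounded. Let $v(z)$ be the infimum of $\frac1{2\pi}\int_0^{2\pi}W(f(e^{i\theta}))\,d\theta$ over all $f$ holomorphic near the closed unit disk with $f(0)=z$. Then $v\le W$, and by Poletsky's theorem \cite{Po}, $v$ is subharmonic or identically $-\infty$.

If $v\not\equiv-\infty$, Theorem~\ref{yul} and the maximum principle on good circles give an entire $G\not\equiv0$ with
$$
\log|FG|\le(1-1/j)\tfrac\pi2|z|^2+C\log(2+|z|).
$$
Then $FG\in\F$, which is impossible. So $v(0)=-\infty$.

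For $f(0)=0$, the image of $d\theta/2\pi$ under $f$, convolved with $\chi$, is a Jensen measure. By \eqref{PJ}, we can therefore choose $\tau_j$ with $\sum V_j(\lambda)\ge(1-1/j)Q_j+j$. The mean value inequality on the disks $B(\lambda,|\lambda|/2)$ gives $\sum V_j(\lambda)\le CQ_j$. Hence $Q_j\to\infty$.
\end{proof}

The second lemma is a variant of the choice of P\'olya peaks.

\begin{lemma}\label{scale}
Let $V_j$ be potentials of Jensen measures with $Q_j=\int V_j\,dm_2>0$. Let $\sigma_j$ be positive measures and $R_j$ positive numbers such that
$$
\sigma_j(\C)+\int_{B(0,2R_j)}V_j\,dm_2=o(Q_j).
$$
Along a subsequence, there are $r_j\ge R_j$ and $a_j>0$ with the following properties.
\begin{itemize}
\item[(i)] $\sigma_j(r_jX)=o(a_j)$ for every compact $X\subset\C\setminus\{0\}$.
\item[(ii)] The functions $\widetilde V_j(z)=a_j^{-1}r_j^2V_j(r_jz)$ converge in $L^1_{\rm loc}(\C\setminus\{0\})$ to a subharmonic $V\ge0$, and $0<\int V(1+\log^2|z|)^{-1}dm_2<\infty$.
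\end{itemize}
\end{lemma}

\begin{proof}
Add to $\sigma_j$ the restriction of $V_j\,dm_2$ to $B(0,2R_j)$. Then $\sigma_j(\C)\le\varepsilon_jQ_j$ with $0<\varepsilon_j\to0$. Put
$$
a_j(t)=\int_{e^t<|z|<2e^t}V_j\,dm_2,\qquad
I_j(t)=\int\frac{V_j\,dm_2+\varepsilon_j^{-1}d\sigma_j}{1+(\log|z|-t)^2}.
$$
We have $\int I_j\,dt\le2\pi Q_j<10\,Q_j\log2=10\int a_j\,dt$. So $I_j(t_j)<10a_j(t_j)$ for some $t_j$. Take $r_j=e^{t_j}$ and $a_j=a_j(t_j)$. Then (i) holds. The subharmonic functions $\widetilde V_j$ are bounded in $L^1_{\rm loc}$ and have integral $1$ over $\{1<|z|<2\}$, so (ii) follows by compactness. If $r_j<R_j$, then $\sigma_j\{r_j<|z|<2r_j\}\ge a_j$, which contradicts (i) for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, part (b)]
Every limit function has the form $\frac\pi2|z|^2h(s)$ with $h\le1$, so $\langle h\rangle\le1$. Taking limits along radii that realize $\D_+(\Lambda)$, we get $\D_+(\Lambda)\le1$. Since always $\langle h\rangle\le\D_+(\Lambda)$, it remains to find a limit function with large $\langle h\rangle$.

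\emph{Step 1. The choice of a limit function.} Let $F$ be the generating function. By \eqref{growth},
$$
W=\tfrac\pi2|z|^2+\log(1+|z|)+C-\log|F|\ge0 .
$$
For the measures of Lemma~\ref{dual}, \eqref{PJ} and \eqref{small} give $\int W\,d\tau_j=o(Q_j)$. Apply Lemma~\ref{scale} with $\sigma_j=W\tau_j$ and with $R_j\to\infty$ slowly enough. We may assume that $r_j^{-2}\log|F(r_jz)|$ converges to a limit function $U$. After a reflection if necessary, $U=\frac\pi2|z|^2h(s)$ with $\kappa\ge0$.

Let $K=\{s:h(s)=1\}$. On compact subsets of $\{z\ne0:s\notin K\}$, Hartogs' lemma gives $r_j^{-2}W(r_jz)\ge c>0$ for large $j$. By Lemma~\ref{scale}(i), the Riesz masses of $\widetilde V_j$ on such sets tend to $0$. So $V$ is harmonic where $s\notin K$.

Write $V=e^{-2t}Y(t,s)$. Then the distribution
$$
\tfrac4b\,P^*Y+\partial_t\bigl(Y_t-4Y-\tfrac{4\kappa}bY_s\bigr)
$$
is nonnegative and vanishes for $s\notin K$. By Lemma~\ref{scale}(ii), we can normalize $\int Y(t,s)\,dt/\cosh\varepsilon t$ to have integral $1$ over a period. Let $y$ be a weak limit of these functions as $\varepsilon\to0$. The first two derivatives of $1/\cosh\varepsilon t$ are $O(\varepsilon/\cosh\varepsilon t)$, so the term with $\partial_t$ disappears in the limit. Thus $y$ is $T$-periodic and
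$$
y\ge0,\qquad y\not\equiv0,\qquad P^*y\ge0,\qquad P^*y=0\ \text{ off }K .
$$
In particular, $e^{\kappa s}y$ is trigonometrically convex, and it is a sinusoid on each interval disjoint from $K$. Integrating $P^*y$ over a period shows that $K\ne\emptyset$. By Lemma~\ref{J}(i),
\begin{equation}\label{one}
4\pi\langle h\rangle\ge J(T).
\end{equation}

\emph{Step 2. Three contact points.} Suppose that $T\ge\pi$. (For $\kappa=0$, the following configuration appears in \cite{Ko}.) There is $s_1\in K$ such that $y>0$ on $(s_1,s_1+\pi)$. Indeed, if $y$ has no zeros, any point of $K$ will do. Otherwise take the left end of a component of $\{y>0\}$. It lies in $K$, since a nonnegative sinusoid with an interior zero vanishes identically. The component has length at least $\pi$ by trigonometric convexity.

Let $s_2\le s_1+\pi\le s_3$ be the points of $K$ nearest to $s_1+\pi$ on either side. Then $s_1\le s_2\le s_3\le s_1+T$. If $s_2<s_3$, then $e^{\kappa s}y$ is a nonzero nonnegative sinusoid on $(s_2,s_3)$. So $\ell_1=s_2-s_1$ and $\ell_2=s_3-s_2$ lie in $[0,\pi]$, and $\ell_1+\ell_2\ge\pi$. Using Lemma~\ref{J}(i), then concavity, then subadditivity, we obtain
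\begin{equation}\label{two}
\begin{split}
4\pi\langle h\rangle&\ge J(\ell_1)+J(\ell_2)+J(T-\ell_1-\ell_2)\\
&\ge J(\pi)+J(\ell_1+\ell_2-\pi)+J(T-\ell_1-\ell_2)\\
&\ge J(\pi)+J(T-\pi).
\end{split}
\end{equation}
For $\kappa\le1/\sqrt3$ this gives $\langle h\rangle\ge d_0$, and for $\kappa=0$ it gives $\langle h\rangle\ge1/\pi$.

\emph{Step 3. Steep spirals.} By \eqref{num}, it suffices to show that $4\pi\langle h\rangle>3.6$ for $\kappa>1/\sqrt3$. For $\kappa\le\sqrt3$ we use \eqref{two} and Lemma~\ref{J}.
\begin{itemize}
\item If $1/\sqrt3\le\kappa\le1$, then $T-\pi\in[\pi,2\pi]$, and $4\pi\langle h\rangle\ge J(\pi)+J(2\pi)\ge2A(1/\sqrt3)>4.2$.
\item If $1\le\kappa\le5/4$, then $T-\pi\in[\pi/2,\pi]$, and $4\pi\langle h\rangle\ge\frac32J(\pi)\ge\frac32A(1)>4.6$.
\item If $5/4\le\kappa\le\sqrt3$, then $4\pi\langle h\rangle\ge J(\pi)\ge A(5/4)>3.7$.
\end{itemize}
Finally, let $\kappa\ge\sqrt3$ and $L=3/\kappa<\pi$. Then $|q|=e^{-3}$ and $\kappa\arg(1-q)\le3/(e^3-1)$. Also $\kappa\arccot\kappa\ge\pi\sqrt3/6$. These estimates give $J(L)\ge2\sqrt b$. Since $T\le\pi$, and $J$ is increasing and concave on $[0,\pi]$,
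$$
J(T)\ge\min(1,T/L)\,J(L)\ge\min\Bigl(2\sqrt b,\frac{8\pi\kappa}{3\sqrt b}\Bigr)\ge4 .
$$
By \eqref{one}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a). We start with a form of the Paley--Govorov inequality. Put $k(r)=\frac8\pi r^4(1+r^4)^{-2}$, and let
$$
g(z)=\log\frac{1+|z|^4}{|1-z^4|}\ \text{ in }S=\{|\arg z|\le\pi/4\},\qquad g=0\ \text{ outside }S .
$$
This function is nonnegative, is $O(|z|^4)$ at the origin, and vanishes together with its gradient on $\partial S$. Hence $\Delta g=2\pi\bigl(k(|z|)|z|^{-2}\mathbf 1_S-\delta_1\bigr)$. If $V$ is the potential of a Jensen measure, Green's formula for $g$ and $V(\zeta z)$ gives
\begin{equation}\label{paley}
V(\zeta)\le\int_{\zeta S}V(z)\,k(|z/\zeta|)\,\frac{dm_2(z)}{|z|^2}.
\end{equation}
Let $V^\circ(|\zeta|)$ be the same integral taken over the whole plane. The circular means of $V$ are nonincreasing, and hence so is $V^\circ$. Since $\int_0^\infty k(1/r)\,r\,dr=1$, we have $\int V^\circ(|\zeta|)\,dm_2(\zeta)=2\pi Q$.

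Let $\mu$ be a positive measure with $\mu(B(0,r))\le\pi Dr^2$ for all $r$, and put
$$
N_\mu(z)=\frac1{|z|^2}\int_{\C\setminus zS}k(|z/\zeta|)\,d\mu(\zeta).
$$
By \eqref{paley}, $\int V\,d\mu+\int VN_\mu\,dm_2\le\int V^\circ d\mu$. Integrating by parts on the right, we get
\begin{multline}\label{main}
\int V\,d\mu+\int VN_\mu\,dm_2\\+\int_0^\infty\bigl(\pi Dr^2-\mu(B(0,r))\bigr)\,|dV^\circ(r)|\le2\pi DQ .
\end{multline}

Now let $\G_\Lambda$ be complete and $\D_+(\Lambda)<D$. After finitely many points are removed, the counting measure $\mu$ of $\Lambda$ satisfies $\mu(B(0,r))\le\pi Dr^2$ for all $r$. By Lemma~\ref{dual} and \eqref{small}, $\int V_j\,d\mu\ge(1-o(1))Q_j$. So \eqref{main} gives $2\pi D\ge1$.

For sharpness, put $w_n=n\log n/(1+\log n)$ and $\Lambda=\{\sqrt{2w_n}:n\ge2\}$. This set has density $1/(2\pi)$. Suppose that a nonzero $f\in\F$ vanishes on $\Lambda$. Then $|f(\sqrt{2w})|\le Ce^{\pi|w|}$ for $\Re w\ge0$, and Carleman's formula \cite{Le} gives $\sum_{w_n<R}1/w_n\le\log R+O(1)$. This is false, since $1/w_n=1/n+1/(n\log n)$.

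Part (b). Suppose that $\G_{\Lambda_j}$ are complete and minimal, and that $\D_+(\Lambda_j)<D_j\to1/(2\pi)$. Define $\mu_j$ from $\Lambda_j$ and $D_j$ as above.

We need a uniform Lindel\"of bound. Let $F_j$ be the generating function of $\Lambda_j$. The second Fourier coefficient of $\log|F_j(re^{i\theta})|$ is
$$
r^2\Bigl(\alpha_j+\frac14\sum_{\lambda\in\Lambda_j,\,|\lambda|<r}\bigl(\lambda^{-2}-\bar\lambda^2r^{-4}\bigr)\Bigr)
$$
for some constant $\alpha_j$. By \eqref{growth} and Jensen's formula, its modulus is at most $4r^2$ for large $r$. So there are $R_j$ and an absolute constant $C$ such that
\begin{equation}\label{lind}
\Bigl|\int_{r\le|\zeta|<R}\zeta^{-2}d\mu_j\Bigr|\le C,\qquad R>r\ge R_j .
\end{equation}

By Lemma~\ref{dual} and \eqref{small}, we can choose one potential $V_j$ for each $\Lambda_j$ so that $\int V_j\,d\mu_j\ge(1-o(1))Q_j$ and $\int_{B(0,2R_j)}V_j\,dm_2=o(Q_j)$. Then the second and third terms in \eqref{main} are $o(Q_j)$. Let $\sigma_j$ be the sum of the two measures integrated in these terms, the last one being placed on the positive half-axis. Apply Lemma~\ref{scale}. We may assume that $\widetilde V_j\to V$ almost everywhere, and that the measures $X\mapsto r_j^{-2}\mu_j(r_jX)$ converge vaguely to a measure $\mu$.

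The circular means of $\widetilde V_j$ are convex and nonincreasing in $\log r$. They converge to those of $V$, which are not constant by Lemma~\ref{scale}(ii). The function $\widetilde V_j^\circ$ is the convolution, in the variable $\log r$, of these means with a strictly positive kernel. Hence $\liminf_j|(\widetilde V_j^\circ)'(r)|>0$ for every $r>0$. Lemma~\ref{scale}(i) and Fatou's lemma now give
$$
\mu(B(0,r))=r^2/2\quad\text{and}\quad VN_\mu=0
$$
almost everywhere.

The set $\{V>0\}$ has positive area, so $N_\mu$ vanishes at two points $z_1,z_2$ with different arguments. Thus $\mu$ is carried by $z_1S\cap z_2S$, which lies in a closed sector of opening less than $\pi/2$. Consequently,
$$
\Bigl|\int_{1\le|\zeta|<R}\zeta^{-2}d\mu\Bigr|\ge c\int_{1\le|\zeta|<R}|\zeta|^{-2}d\mu=c\log R
$$
for some $c>0$. Since $r_j\ge R_j$, this contradicts \eqref{lind}.
\end{proof}

\begin{thebibliography}{99}
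\bibitem{ALS} G. Ascensi, Yu. Lyubarskii, K. Seip, \emph{Phase space distribution of Gabor expansions}, Appl. Comput. Harmon. Anal. 26 (2009), 277--282.
\bibitem{Az} V. Azarin, \emph{Growth theory of subharmonic functions}, Birkh\"auser, 2009.
\bibitem{ADP} V. Azarin, D. Drasin, P. Poggi-Corradini, \emph{A generalization of trigonometric convexity and its relation to positive harmonic functions in homogeneous domains}, arXiv:math/0407315.
\bibitem{Ba} S. K. Balashov, \emph{On entire functions of completely regular growth along curves of regular rotation}, Math. USSR-Izv. 10 (1976), 321--338.
\bibitem{BBK} Yu. Belov, A. Borichev, A. Kuznetsov, \emph{Upper and lower densities of Gabor Gaussian systems}, arXiv:2003.08702.
\bibitem{GM} J. Garnett, D. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.
\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, 2001.
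\bibitem{Kh} B. N. Khabibullin, \emph{On the type of entire and meromorphic functions}, Mat. Sb. 183:11 (1992), 35--44; Russian Acad. Sci. Sb. Math. 77 (1994), 293--301.
\bibitem{Ko} A. Kononova, \emph{Uniqueness sets with angular density for spaces of entire functions, I. Basics}, Studia Math. 290 (2026); arXiv:2503.07225.
\bibitem{Le} B. Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.
\bibitem{L} Yu. Lyubarskii, \emph{Frames in the Bargmann space of entire functions}, Adv. Soviet Math. 11 (1992), 167--180.
\bibitem{Po} E. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.
\bibitem{S} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. 429 (1992), 91--106.
\bibitem{SW} K. Seip, R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.
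\bibitem{Yu} R. S. Yulmukhametov, \emph{Approximation of subharmonic functions}, Anal. Math. 11 (1985), 257--282.
\end{thebibliography}

\end{document}
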